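# Sharp large ensemble decoupling for the paraboloid beyond $L^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demeter proved $\ell^p$ decoupling of the paraboloid in $\mathbb R^3$ into $N$ "one-dimensional" unions of canonical caps for $p\le3$. We extend this to the optimal range $p\le 2+2/(2-\log_RN)$, for every $N$. This range always contains $p=10/3$, which answers his question on flat strips. For $N\ge R^{2/3}$ we obtain the same optimal range for arbitrary partitions.

## 1. Introduction

For $S\subset[0,1]^2$ and $F\in L^1([0,1]^2)$ let
$$E_SF(x,t)=\int_SF(\xi)\,e(x\cdot\xi+t|\xi|^2)\,d\xi,\qquad E=E_{[0,1]^2}.$$
Cut $[0,1]^2$ into canonical squares $P$ of side $R^{-1/2}$. A *large ensemble* is a nonempty union of such squares. For a ball $B_R$ of radius $R$ and centre $z_0$, put $w_{B_R}(z)=\langle (z-z_0)/R\rangle^{-\ell}$. Here $\langle z\rangle=(1+|z|^2)^{1/2}$, and $\ell\ge10$ is any fixed integer.

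Let $S_1,\dots,S_N$ be a partition of $[0,1]^2$ into large ensembles. Demeter [D] asked when
$$\|EF\|_{L^p(B_R)}^p\le C_\epsilon R^\epsilon N^{\frac p2-1}\sum_{i=1}^N\|E_{S_i}F\|^p_{L^p(w_{B_R})}.\tag{1}$$

**Previous results.** For $N\sim R$, the Bourgain–Demeter theorem [BD] gives (1) for $2\le p\le4$. Demeter [D, Theorem 3.1] proved (1) for $2\le p\le3$ under the following hypothesis, which forces $N\gtrsim\sqrt R$.

> **(H)** Every square in $[0,1]^2$ of side $L\ge R^{-1/2}$ meets $O(LN)$ of the sets $S_i$.

He also showed that the $L^3$ reverse square function estimate implies (1), even in $\ell^2$ form, for all partitions and $p\le3$ [D, Theorem 1.4]. Temur [T] has since derived that estimate from the results of OpenAI's local smoothing manuscript [O]. The reverse square function estimate is false for $p>3$, so this route stops at $p=3$.

**New results.**

**Theorem 1.** *Suppose that either (H) holds or $N\ge R^{2/3}$. Then for $2\le p\le4$,*
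$$\|EF\|_{L^p(B_R)}^p\le C_\epsilon R^\epsilon\big(N^{\frac p2-1}+R^{p-3}\big)\sum_{i=1}^N\|E_{S_i}F\|^p_{L^p(w_{B_R})}.\tag{2}$$
*In particular, (1) holds for*
$$2\le p\le 2+\frac{2}{2-\log_RN}.$$
*For every $N\in[\sqrt R,R]$ there is a partition satisfying (H) for which (2) is sharp up to $R^\epsilon$ for all $2\le p\le 4$.*

For $N=\sqrt R$ the range is $p\le10/3$. This answers [D, Question 3.5] on flat strips, and proves [D, Conjecture 2.9] for all partitions satisfying (H).

For arbitrary partitions into ensembles of $M$ squares each, [D, Corollary 2.3] shows that (1) fails beyond the threshold $M=R^{(4-p)/(p-2)}$. Theorem 1 attains this threshold whenever $M\le R^{1/3}$. Conjecture 2.9 of [D], which concerns arbitrary partitions with $M=R^{1/2}$, is not settled here in full.

The result for arbitrary partitions comes from a Rosenthal-type substitute for the reverse square function estimate.

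**Theorem 2.** *For $2\le p\le 4$ and $\kappa=\max\{p-3,(p-2)/3\}$,*
$$\|EF\|_{L^p(B_R)}^p\le C_\epsilon R^\epsilon\Big(\Big\|\big(\sum_P|E_PF|^2\big)^{1/2}\Big\|^p_{L^p(w_{B_R})}+R^{\kappa}\sum_P\|E_PF\|^p_{L^p(w_{B_R})}\Big).$$

**Method.** The only deep inputs are decoupling [BD] and trilinear restriction [BCT]. We do not use [O] or [T]. We borrow the following ideas:

- the broad–narrow method [BG], whose narrow loss matches (H), as observed in [D];
- refined decoupling [GIOW] (see [CLPY] for weighted forms), and its interpolation with multilinear restriction [DGW, GMO];
- the high–low method [GSW, GMW];
- wave envelopes [GWZ] and wave packet densities [GHLW].

Two steps are new. In Section 4 we locate, at each point, one scale below $\sqrt R$ and one above it at which the local energy changes. The resulting losses cancel at $p=7/2$. In Section 5 a bootstrap in the exponent fills the interval $10/3<p<7/2$.

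## 2. Setup

Until Section 6, $R$ is a power of $4$ and
$$\delta=R^{-1/2},\qquad 2\le p\le4,\qquad q=\tfrac p2-1\in[0,1].$$
We write $X\lessapprox Y$ if $X\le C_\epsilon R^\epsilon Y$ for every $\epsilon>0$. Side lengths and the parameters $\rho,k,K$ are powers of $2$.

Let $\mathcal D_s$ be the set of dyadic squares of side $s$ in $[0,1]^2$, and $\mathcal D_s(\tau)$ those inside $\tau$. Always $\theta\in\mathcal D_\delta$, while $\alpha,\beta,\sigma,\tau$ are dyadic squares of side at least $\delta$. The square $\tau$ has side $s_\tau$ and lower left corner $c_\tau$.

An *$R$-family* $\mathbf f=(f_\theta)$ consists of Schwartz functions on $\mathbb R^3$ with
$$\operatorname{supp}\widehat{f_\theta}\subset\{(\xi,\omega):|\xi-c_\theta|\le C_0\delta,\ |\omega-|\xi|^2|\le C_0\delta^2\}.$$
All statements are for every fixed $C_0\ge2$. Put
$$f_\tau=\sum_{\theta\subset\tau}f_\theta,\qquad g_\tau=\sum_{\theta\subset\tau}|f_\theta|^2,\qquad W_p(\tau)=\sum_{\theta\subset\tau}\|f_\theta\|_p^p.$$
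We omit $\tau$ from the notation when $\tau=[0,1]^2$. Identically zero terms are discarded whenever we divide.

If $r\le R$ is a power of $4$, then $(f_\sigma)_{\sigma\in\mathcal D_{r^{-1/2}}}$ is an $r$-family. Let
$$L_\tau(x,t)=\big(s_\tau(x+2tc_\tau),\,s_\tau^2t\big),\qquad U_\tau=(s_\tau^2R)^{-1}L_\tau.$$
After a modulation, the change of variables $L_\tau$ turns $(f_\theta)_{\theta\subset\tau}$ into an $s_\tau^2R$-family. We call this *rescaling*. If $s_\beta\le s_\tau$ and $\operatorname{dist}(\beta,\tau)\lesssim s_\tau$, then
$$\|L_\beta L_\tau^{-1}\|\lesssim s_\beta/s_\tau,\qquad \|L_\tau L_\beta^{-1}\|\lesssim(s_\tau/s_\beta)^2.\tag{3}$$

### The two inputs

**Decoupling** [BD]. Every $R$-family satisfies $\|f\|_p\lessapprox(\sum_\theta\|f_\theta\|_p^2)^{1/2}$. By Hölder's inequality,
$$\|f_\tau\|_p^p\lessapprox(s_\tau^2R)^qW_p(\tau).\tag{4}$$

**Trilinear restriction** [BCT]. Fix closed discs $D_1,D_2,D_3\subset\mathbb R^2$ such that no line meets all three. Suppose $\widehat{h_i}$ is supported in $\{\xi\in D_i,\ |\omega-|\xi|^2|\le C/\rho\}$, and $T$ is a cube of side $\rho\ge1$. Then
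$$\int_T|h_1h_2h_3|\lesssim_\epsilon\rho^{\epsilon-3/2}\prod_i\|h_i\|_2.\tag{5}$$

### Weights

For an invertible linear map $L$, call $v\ge0$ *$L$-slow of order $n$* if $v(z+y)\lesssim\langle Ly\rangle^nv(z)$ for all $y,z$. When $L=r^{-1}I$ we say *$r$-slow*. Orders and implicit constants are always bounded independently of the scales. Sums of slow functions are slow, as are products and real powers.

For $n\ge4$, let $w_L^n$ be the multiple of $\langle Lz\rangle^{-n}$ with integral $1$. Fix a Schwartz function $\eta$ with $|\eta|\ge1$ on $[-1,1]^3$ and $\widehat\eta$ supported in the unit ball. For a parallelepiped $Q$, let $\eta_Q$ be $\eta$ composed with the affine map taking $Q$ to the unit cube. We use four elementary facts.

- **(S1)** If $h\ge0$, then $h*w_L^n$ is $L$-slow of order $n$.
- **(S2)** If $v$ is $L$-slow of order $n$ and $\|LL'^{-1}\|\lesssim1$, then $v$ is $L'$-slow, and $v*w_{L'}^{n'}\lesssim v$ for $n'\ge n+4$.
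- **(S3)** $|f_\tau|^a\lesssim|f_\tau|^a*w^n_{L_\tau}$ for $a=1,2$ and every $n$, by the Fourier support of $f_\tau$.
- **(S4)** If $v$ is $\sqrt R$-slow, then $\int|f_\tau|^2v\lesssim\int g_\tau v$. To see this, apply Plancherel to $\eta_Qf_\tau$ for cubes $Q$ of side $\sqrt R$.

Fix $m\ge10$ and write $w_r=w^m_{r^{-1}I}$. Let $\gamma_\theta=|f_\theta|^2*w^{2m}_{L_\theta}$, and let $\gamma_\sigma=|f_\sigma|^2*w^{3m}_{L_\sigma}$ when $s_\sigma>\delta$. For $1/s_\tau\le\rho\le\sqrt R$ define
$$\Gamma_{\tau,\rho}=\sum_{\sigma\in\mathcal D_{1/\rho}(\tau)}\gamma_\sigma,\qquad \Gamma_\tau=\Gamma_{\tau,\sqrt R}\gtrsim g_\tau.$$
Define also the wave envelope quantities
$$\mathcal E_\tau=g_\tau*w^m_{U_\tau},\qquad \mathcal A_p(\tau)=\sum_{\beta\subset\tau}s_\beta^{-q}\int\mathcal E_\beta^{p/2}.$$
The last sum runs over all sizes $\delta\le s_\beta\le s_\tau$.

Theorems 1 and 2 will follow from the next two estimates, valid for every $R$-family.

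**Theorem 3.** $\ \|f\|_p^p\lessapprox\int\Gamma^{p/2}+R^\kappa W_p$.

**Theorem 4.** $\ \|f\|_p^p\lessapprox\mathcal A_p+R^{p-3}W_p$.

## 3. Five lemmas

### Weighted decoupling

Let $K$ be large and $s_\tau\ge K\delta$. The *children* of $\tau$ are the squares $\alpha\in\mathcal D_{s_\tau/K}(\tau)$. Its *cells* are the preimages under $L_\tau$ of the grid cubes of side $K^2$.

Let $Q$ be a cell and $\mathcal S$ a set of children. The functions $\eta_Qf_\alpha$, $\alpha\in\mathcal S$, rescale to a $K^2$-family. Decoupling and Hölder's inequality give, for positive numbers $b_\alpha$,
$$\int_Q\Big|\sum_{\mathcal S}f_\alpha\Big|^p\le C_\epsilon K^\epsilon\Big(\sum_{\mathcal S}b_\alpha\Big)^q\sum_{\mathcal S}b_\alpha^{-q}\|\eta_Qf_\alpha\|_p^p.$$
Now let $b_\alpha$ and $v$ be $K^{-2}L_\tau$-slow functions. Freeze them at the centre $z_Q$ of $Q$ and use the decay of $\eta$. This gives
$$\int_Q\Big|\sum_{\mathcal S}f_\alpha\Big|^p\Big(\sum_{\mathcal S}b_\alpha\Big)^{-q}v\le C_\epsilon K^\epsilon\sum_{\mathcal S}\int|f_\alpha|^pb_\alpha^{-q}v\,\langle K^{-2}L_\tau(z-z_Q)\rangle^{-4}\,dz.\tag{6}$$
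The last factor sums over $Q$ to $O(1)$. We will iterate (6) at most $\log R/(2\log K)$ times. If $K=K(\epsilon)$ is large, the accumulated constant is at most $R^\epsilon$. Once $K$ is chosen, implicit constants may depend on it.

**Lemma 5 (refined decoupling).** *Let $r\in[\sqrt R,R]$ be a power of $4$ and let $v$ be $r$-slow. Then*
$$\int|f_\tau|^p\,\Gamma_{\tau,\rho}^{-q}\,v\lessapprox\max(1,\rho^2/r)^q\int g_\tau v.$$
*In particular, $\int|f_\tau|^4/\Gamma_{\tau,\rho}\lessapprox W_2(\tau)$.*

*Proof.* First suppose that $a_\theta\gtrsim|f_\theta|^2$ is $L_\theta$-slow and that $v$ is $R$-slow. Put $a_\beta=\sum_{\theta\subset\beta}a_\theta$. By (3), these functions are $K^{-2}L_\beta$-slow as long as $s_\beta\ge K^2\delta$. So (6), with all children, gives
$$\int|f_\beta|^pa_\beta^{-q}v\le C_\epsilon K^\epsilon\sum_\alpha\int|f_\alpha|^pa_\alpha^{-q}v.$$
Once $s_\beta<K^2\delta$, we have $|f_\beta|^2\lesssim g_\beta\lesssim a_\beta$. Iteration therefore yields
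$$\int|f|^p\Big(\sum_\theta a_\theta\Big)^{-q}v\lessapprox\int gv.\tag{7}$$

For the lemma, let $r_1=\min(r,\rho^2)$. Apply (7) to the $r_1$-family $(f_{\beta\cap\tau})$, $\beta\in\mathcal D_{r_1^{-1/2}}$, with the majorants
$$\frac{\rho^2}{r_1}\sum_{\sigma\in\mathcal D_{1/\rho}(\beta\cap\tau)}\gamma_\sigma.$$
They are admissible by Cauchy–Schwarz, (S3) and (3). Finish with (S4). ∎

A *$(\tau,\rho)$-tube* is the preimage under $L_\tau$ of a grid cube of side $s_\tau\rho$. It has width about $\rho$ and length about $\rho/s_\tau$. By (3), if $\rho'\ge\rho/2$, then $\Gamma_{\tau,\rho'}$ is comparable to a constant on each such tube.

**Lemma 6 (broad–narrow).** *Given $\epsilon>0$, there are $K$ and sets $\mathcal B_\tau\subset\mathbb R^3$, for $s_\tau\ge K\delta$, with the following properties.*

*(i) If $K/s_\tau\le\rho\le\sqrt R$ and $T$ is a $(\tau,\rho)$-tube, then*
$$\int_{T\cap\mathcal B_\tau}|f_\tau|^3\,\Gamma_{\tau,\rho}^{1/2}\lessapprox\int_T\Gamma_{\tau,\rho}^2.$$

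*(ii) Let $\delta\le s_0\le1$, let $\mu_\theta\ge0$ be $s_0^{-2}$-slow, and put $b_\tau=s_\tau+\sum_{\theta\subset\tau}\mu_\theta$. Then*
$$\int|f|^pb^{-q}\lesssim R^{2\epsilon}\Big(\sum_{s_\tau\ge Ks_0}\int_{\mathcal B_\tau}|f_\tau|^pb_\tau^{-q}+(s_0R)^qW_p\Big).$$

*Proof.* Call a child $\alpha$ *significant* for a cell $Q$ if
$$\sup_Q|f_\alpha|\ge K^{-10}\max_{\alpha'}\sup_Q|f_{\alpha'}|.$$
Let $\mathcal B_\tau$ be the union of the cells with more than $C_1K$ significant children, where $C_1=C_1(C_0)$ is large.

(i) By rescaling, assume $\tau=[0,1]^2$, so that $T$ is a cube of side $\rho\ge K$. Attach to $\alpha$ the disc with centre $c_\alpha$ and radius $(C_0+1)/K$.

Among more than $C_1K$ such discs there are three that meet no common line. Indeed, choose two at maximal distance. Any other disc in the collection that meets a line through these two discs lies within $O(1/K)$ of the line through their centres. There are only $O(K)$ such discs.

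By significance, (S1) and (S3), on $\mathcal B_\tau$ we have
$$|f|^3\lesssim\sum_{\alpha_1,\alpha_2,\alpha_3}\ \prod_{i=1}^3|f_{\alpha_i}|*w_I^{4m},$$
where the sum is over triples of this kind. By Plancherel and the slowness of $\Gamma_{\tau,\rho}$,
$$\|\eta_Tf_\alpha(\cdot-y)\|_2^2\lesssim\sum_{\sigma\in\mathcal D_{1/\rho}(\alpha)}\|\eta_Tf_\sigma(\cdot-y)\|_2^2\lesssim\langle y\rangle^{3m}|T|\inf_T\Gamma_{\tau,\rho}.$$
Apply (5) to $\eta_Tf_{\alpha_i}(\cdot-y_i)$ and integrate in $y_1,y_2,y_3$. This gives $\int_{T\cap\mathcal B_\tau}|f|^3\lessapprox|T|\inf_T\Gamma_{\tau,\rho}^{3/2}$, which proves (i).

(ii) Let $s_\tau\ge Ks_0$. Since $\|L_\tau^{-1}\|\lesssim s_\tau^{-2}$, all the weights are $K^{-2}L_\tau$-slow. Let $Q$ be a cell outside $\mathcal B_\tau$, with set of significant children $\mathcal S$. Since $\#\mathcal S\le C_1K$, we have $\sum_{\mathcal S}b_\alpha\le C_1b_\tau$. So (6) controls the significant children.

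For the others, Bernstein's inequality gives
$$\int_Q\Big|\sum_{\alpha\notin\mathcal S}f_\alpha\Big|^p\lesssim K^{6-8p}\sum_\alpha\|\eta_Qf_\alpha\|_p^p,$$
and we use $b_\alpha\le b_\tau$. Summing over cells,
$$\int|f_\tau|^pb_\tau^{-q}\le\int_{\mathcal B_\tau}|f_\tau|^pb_\tau^{-q}+C_\epsilon K^\epsilon\sum_\alpha\int|f_\alpha|^pb_\alpha^{-q}.$$
Iterate until the side length lies in $[s_0,Ks_0)$. For the remaining terms use $b_\tau\ge s_\tau$ and (4). ∎

### High–low estimates

Let $P_{\le k}$ be a standard smooth Fourier cutoff in $\mathbb R^3$, equal to $1$ on $|\zeta|\le k$ and supported in $|\zeta|\le2k$. Put $P_{1/R}=P_{\le1/R}$, and $P_k=P_{\le k}-P_{\le k/2}$ for $k>1/R$. Note that $P_k\Gamma_{\tau,\rho}=0$ unless $k\lesssim1/\rho$.

**Lemma 7.** *Write $s=s_\tau$.*

*(i) If $k\le\delta$ and $u=\min(s,1/(kR))$, then*
$$\int|P_k\Gamma_{\tau,\rho}|^{p/2}\lesssim(s/u)^q\sum_{\beta\in\mathcal D_u(\tau)}\int\mathcal E_\beta^{p/2}.$$

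*(ii) If $k>\delta$ and $u=\min(k,1/\rho)$, then*
$$\int|P_k\Gamma_{\tau,\rho}|^{p/2}\lesssim(s/u)^q\sum_{\beta\in\mathcal D_u(\tau)}\|f_\beta\|_p^p.$$

*(iii) $|P_{\le\delta}\Gamma_{\tau,\rho}|\lesssim\Gamma_\tau$.*

*Proof.* Let $w_\sigma$ denote the kernel in the definition of $\gamma_\sigma$.

For (i) and (iii), expand $\gamma_\sigma$ into terms $(f_\theta\overline{f_{\theta'}})*w_\sigma$ with $\theta,\theta'\subset\sigma$. Only pairs at distance $O(\delta)$ survive the cutoff. Assertion (iii) now follows from (S2) and (S3), because $\gamma_\theta$ is both $L_\sigma$-slow and $\sqrt R$-slow of order $2m$. For (i), let $h_\beta$ be the sum of the surviving terms with $\theta\subset\beta$.

For (ii) we may assume $u\sim k$. Expand $\gamma_\sigma$ into terms $(f_\beta\overline{f_{\beta'}})*w_\sigma$ with $\beta,\beta'\in\mathcal D_u(\sigma)$. Only pairs at distance $O(u)$ survive. Let $h_\beta$ be their sum over $\beta'$.

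In both cases $P_k\Gamma_{\tau,\rho}=\sum_\beta P_kh_\beta$, and $P_kh_\beta$ has Fourier support in
$$\Pi_\beta=\{|\xi|\le Ck,\ |\omega-2c_\beta\cdot\xi|\le C\max(uk,1/R)\}.$$
On the support of the multiplier of $P_k$, the sets $2\Pi_\beta$ have overlap $O(s/u)$. This is trivial if $u\sim s$. Otherwise $u\ll1$, $uk\ge1/R$ and $|(\xi,\omega)|\sim k$. Membership in $2\Pi_\beta$ then forces $|\xi|\sim k$, and confines $c_\beta$ to a strip of width $O(u)$.

Let $\widehat{\varphi_\beta}$ be a bump function adapted to $2\Pi_\beta$ and equal to $1$ on $\Pi_\beta$. The operator $(h_\beta)\mapsto\sum_\beta P_k(h_\beta*\varphi_\beta)$ has norm $O(1)$ from $\ell^1L^1$ to $L^1$, and norm $O((s/u)^{1/2})$ from $\ell^2L^2$ to $L^2$. By interpolation,
$$\int\Big|\sum_\beta P_kh_\beta\Big|^{p/2}\lesssim(s/u)^q\sum_\beta\int|h_\beta|^{p/2}.\tag{8}$$
Young's inequality now gives (ii).

In (i), $\Pi_\beta\subset\{|\xi|\lesssim1/(uR),\ |\omega-2c_\beta\cdot\xi|\lesssim1/R\}$. So in (8) we may replace $h_\beta$ by $h_\beta*\psi_\beta$, where $\widehat{\psi_\beta}=1$ on this larger set and $|\psi_\beta|\lesssim w^m_{U_\beta}$. By (3) and (S2), $|h_\beta*\psi_\beta|\lesssim\sum_{\beta'}\mathcal E_{\beta'}$. Here $\beta'$ runs over the $O(1)$ squares of $\mathcal D_u(\tau)$ within distance $O(\delta)$ of $\beta$. This proves (i). ∎

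Take $\rho=\sqrt R$ and sum over $k$. Since $|f_\theta|^2\lesssim\mathcal E_\theta$, we obtain
$$\int\Gamma_\tau^{p/2}\lessapprox s_\tau^q\,\mathcal A_p(\tau).\tag{9}$$

Let $\mathcal R$ be the set of powers of $4$ in $[\sqrt R,R]$.

**Lemma 8 (the upper scale).** *Fix $\tau$ and put $H_r=\Gamma_\tau*w_r$. There is a partition $\mathbb R^3=\bigcup_{r\in\mathcal R}Z_r$ such that $\Gamma_\tau\lesssim H_r$ on $Z_r$, and*
$$\int_{Z_r^*}H_r^2\lessapprox s_\tau r\,W_4(\tau).$$
*Here $Z_r^*$ is the union of the grid cubes of side $r$ that meet $Z_r$.*

*Proof.* Put $z\in Z_r$ if $r$ is the least maximizer in $\mathcal R$ of $r^{1/\log R}H_r(z)$. Since $\Gamma_\tau$ is $\sqrt R$-slow, $\Gamma_\tau\lesssim H_{\min\mathcal R}\lesssim H_r$ on $Z_r$. For $r=R$, Cauchy–Schwarz gives $\|H_R\|_2^2\le\|\Gamma_\tau\|_2^2\le s_\tau^2RW_4(\tau)$.

Let $r<R$ and $z\in Z_r$. By maximality,
$$H_r(z)-H_{4r}(z)\gtrsim H_r(z)/\log R.$$
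On $B(z,r)$, both $H_r$ and $H_{4r}$ have gradient $O(H_r(z)/r)$. So this lower bound persists on a ball of radius $cr/\log R$ about $z$. As $H_r$ is $r$-slow,
$$\int_{Z_r^*}H_r^2\lesssim(\log R)^5\|H_r-H_{4r}\|_2^2.$$
Lemma 7 with $p=4$, together with $\int\mathcal E_\beta^2\le s_\beta^2RW_4(\beta)$, gives $\|P_k\Gamma_\tau\|_2^2\lesssim s_\tau k^{-1}W_4(\tau)$ for every $k$. Also $|\widehat{w_r}(\zeta)-\widehat{w_{4r}}(\zeta)|\lesssim\min(1,r|\zeta|)$. Hence
$$\|H_r-H_{4r}\|_2\lesssim\sum_k\min(1,rk)\big(s_\tau k^{-1}W_4(\tau)\big)^{1/2}\lesssim\big(s_\tau rW_4(\tau)\big)^{1/2}.\qquad∎$$

### Sorting wave packets

**Lemma 9.** *Let $d_\theta\gtrsim|f_\theta|^2$ be $L_\theta$-slow. There are $R$-families $\mathbf f^j=(\chi_\theta^jf_\theta)$, $j\in\mathbb Z$, with a larger fixed $C_0$, such that*
$$\sum_j\chi^j_\theta=1,\qquad0\le\chi_\theta^j\lesssim\min(d_\theta/2^j,\ 2^j/d_\theta),$$
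$$\|f\|_p^p\lessapprox\sum_j\|f^j\|_p^p+R^{-50}\sum_\theta\int d_\theta^{p/2},\qquad\sum_j2^{jq}W_2(\mathbf f^j)\lesssim\sum_\theta\int|f_\theta|^2d_\theta^q.$$

*Proof.* Take a Schwartz function $\phi\ge0$ with compact Fourier support and $\sum_{n\in\mathbb Z^3}\phi(\cdot-n)=1$. Let $\chi_\theta^j(z)$ be the sum of $\phi(L_\theta z-n)$ over those $n$ with $2^j\le d_\theta(L_\theta^{-1}n)<2^{j+1}$. The bound on $\chi^j_\theta$ follows from slowness and the decay of $\phi$. It implies $\sum_j2^{jq}(\chi_\theta^j)^2\lesssim d_\theta^q$, which is the last assertion.

Let $D=\sum_\theta d_\theta$. At a point $z$, the indices with $2^j\notin[R^{-100}D(z),R^{100}D(z)]$ contribute $O(R^{-50}D(z)^{1/2})$ to each $f_\theta(z)$. Only $O(\log R)$ indices remain. So
$$|f|^p\lessapprox\sum_j|f^j|^p+R^{-49p}D^{p/2},$$
and we integrate. ∎

## 4. Proof of Theorem 3

It suffices to show that every $R$-family satisfies
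$$\|f\|_p^p\lessapprox\int\Gamma^{p/2}+R^\kappa W_4^qW_2^{1-q}.\tag{10}$$
Indeed, apply Lemma 9 with $d_\theta=\gamma_\theta$. Then $W_4(\mathbf f^j)\lesssim2^jW_2(\mathbf f^j)$ and $\sum_j\Gamma(\mathbf f^j)\le\Gamma$. Both $\int|f_\theta|^2\gamma_\theta^q$ and $\int\gamma_\theta^{p/2}$ are at most $\|f_\theta\|_p^p$. So summing (10) over the families $\mathbf f^j$ gives the theorem.

Let $\rho_0$ be the least power of $2$ with $\rho_0\ge R^{1/3}$. Apply Lemma 6(ii) with
$$s_0=1/\rho_0,\qquad\mu_\theta=\sum_{r\in\mathcal R,\ r\ge\rho_0^2}\frac{\gamma_\theta*w_r}{\Gamma*w_r}.$$
Then $b\lesssim\log R$. Also $(s_0R)^qW_p\le R^\kappa W_4^qW_2^{1-q}$, because $\kappa=\max(2q-1,2q/3)$. It remains to estimate the integrals over $\mathcal B_\tau$.

Fix $\tau$ with $s=s_\tau\ge K/\rho_0$, and take $H_r$ and $Z_r$ from Lemma 8. Let $C_2$ be a large constant. Define $\rho(z)$ to be the least $\rho\in[\rho_0,\sqrt R]$ such that
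$$\Gamma_{\tau,\rho}(z)\le C_2\Gamma_\tau(z).$$
The value $\rho=\sqrt R$ always qualifies. Split $\mathcal B_\tau$ into the $O(\log^2R)$ sets
$$Y=\{z\in\mathcal B_\tau\cap Z_r:\rho(z)=\rho\}.$$
Fix one of them and write $A=\Gamma_{\tau,\rho}$. On $Y$ we have $A\lesssim H_r$.

**Case 1: $r\ge\rho^2$.** Then $r\ge\rho_0^2$, so on $Y$ we have $b_\tau\ge H_r/(\Gamma*w_r)\gtrsim A/(\Gamma*w_r)$. Lemma 5 with $v=(\Gamma*w_r)^q$ gives
$$\int_Y|f_\tau|^pb_\tau^{-q}\lessapprox\int g_\tau(\Gamma*w_r)^q.$$
By Hölder's and Young's inequalities, the sum over $\tau,\rho,r$ is $\lessapprox\int\Gamma^{p/2}$.

**Case 2: $r<\rho^2$.** We claim that
$$\int_Y|f_\tau|^4\lessapprox s\rho^2\,W_4(\tau),\tag{11}$$
$$\int_Y|f_\tau|^3A^{1/2}\lessapprox s\,\frac R\rho\,W_4(\tau).\tag{12}$$

For (11), let $v=(1_{Z_r^*}H_r)*w_r$. This function is $r$-slow, and $v\gtrsim H_r\gtrsim A$ on $Y$. Lemmas 5 and 8 give
$$\int_Y|f_\tau|^4\lesssim\int|f_\tau|^4A^{-1}v\lessapprox\frac{\rho^2}r\int\Gamma_\tau v=\frac{\rho^2}r\int_{Z_r^*}H_r^2\lessapprox s\rho^2W_4(\tau).$$

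For (12), let $Y'$ be the union of the $(\tau,\rho)$-tubes meeting $Y$. By Lemma 6(i), it suffices to bound $\int_{Y'}A^2$.

Suppose first that $\rho>\rho_0$, and put $A'=\Gamma_{\tau,\rho/2}$. By minimality, $A'>C_2\Gamma_\tau$ on $Y$. So on $Y'$ we have $A\lesssim\Gamma_\tau$ and $A'\ge cC_2\Gamma_\tau$, with $c$ independent of $C_2$. If $C_2$ is large, Lemma 7(iii) gives $\Gamma_\tau\le|A'-P_{\le\delta}A'|$ on $Y'$. By Lemma 7(ii) and (4),
$$\int_{Y'}A^2\lesssim\|A'-P_{\le\delta}A'\|_2^2\lessapprox\max_{\delta\le u\le2/\rho}\frac su\,u^2R\,W_4(\tau)\lesssim s\frac R\rho W_4(\tau).$$

Suppose next that $\rho=\rho_0$. The tubes are parallel, with width about $\rho\le r$ and length about $\rho/s\le\rho^2$. For a cube $Q$ of side $r$, the tubes meeting $Y\cap Q$ therefore have total volume $O(r^2\rho^2)$. On them, $A\lesssim\inf_QH_r$. Hence
$$\int_{Y'}A^2\lesssim\frac{\rho^2}r\int_{Z_r^*}H_r^2\lessapprox s\rho_0^2W_4(\tau).$$
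Since $\rho_0^2\sim R/\rho_0$, this proves (12).

Now use Hölder's inequality with (12), (11) and Lemma 5. The powers of $\rho$ cancel:
$$\begin{aligned}\int_Y|f_\tau|^{7/2}&\le\Big(\int_Y|f_\tau|^3A^{1/2}\Big)^{1/2}\Big(\int_Y|f_\tau|^4\Big)^{1/4}\Big(\int\frac{|f_\tau|^4}{A}\Big)^{1/4}\\&\lessapprox s^{3/4}R^{1/2}\,W_4(\tau)^{3/4}W_2(\tau)^{1/4}.\end{aligned}$$
We also have $\int|f_\tau|^2\lesssim W_2(\tau)$, and $\int|f_\tau|^4\lessapprox sRW_4(\tau)$ by (4). Interpolating by Hölder's inequality,
$$\int_Y|f_\tau|^p\lessapprox s^qR^\kappa W_4(\tau)^qW_2(\tau)^{1-q}.$$
Since $b_\tau\ge s$, the weight $b_\tau^{-q}$ cancels $s^q$. Summing over $\tau,\rho,r$ proves (10). ∎

## 5. Proof of Theorem 4

For $7/2\le p\le4$ we have $\kappa=p-3$, so Theorem 4 follows from Theorem 3 and (9). Assume $p<7/2$.

### Step 1: normalization

Put $\Lambda=\sqrt R$ if $p\le10/3$. Otherwise define $\Lambda$ by $\Lambda^q=R^{p-3}$. Call a family *normalized* if
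$$\mathcal E_\tau\lesssim s_\tau\ \text{ for all }\tau,\qquad|f_\theta|^2\lesssim1/\Lambda\ \text{ for all }\theta.$$
We claim that Theorem 4 at the exponent $p$ follows from
$$\|f\|_p^p\lessapprox W_2\quad\text{for all normalized families.}\tag{13}$$

Let $V$ be the preimage of a unit cube under $U_\tau$. On $V$, the function $\mathcal E_\tau$ is comparable to a constant, and this constant dominates the average of $g_\tau$ over $V$. Hence
$$(g_\tau/\mathcal E_\tau)*w^m_{U_\tau}\lesssim1,\qquad\int g_\tau\mathcal E_\tau^q\lesssim\int\mathcal E_\tau^{p/2}.\tag{14}$$

Apply Lemma 9 with $d_\theta=\Lambda\mathcal E_\theta+\sum_{\tau\supset\theta}\mathcal E_\tau/s_\tau$. Then $|f_\theta^j|^2\lesssim2^j/\Lambda$ and $g_\tau(\mathbf f^j)\lesssim2^js_\tau g_\tau/\mathcal E_\tau$. By (14), $2^{-j/2}\mathbf f^j$ is normalized. So (13) and (14) give
$$\sum_j\|f^j\|_p^p\lessapprox\sum_j2^{jq}W_2(\mathbf f^j)\lesssim\sum_\theta\int|f_\theta|^2d_\theta^q\lesssim\mathcal A_p+\Lambda^q\sum_\theta\int\mathcal E_\theta^{p/2}.$$
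The last term is at most $\mathcal A_p$ if $p\le10/3$, and at most $R^{p-3}W_p$ otherwise. The error term in Lemma 9 is harmless, because $\sum_\theta\int d_\theta^{p/2}\lesssim R^4\mathcal A_p$. This proves the claim.

For a normalized family, any $\tilde p\in[2,4]$ and $\tilde q=\tilde p/2-1$, we have
$$\mathcal A_{\tilde p}(\tau)\lessapprox W_2(\tau),\qquad W_{\tilde p}\lesssim\Lambda^{-\tilde q}W_2.\tag{15}$$

### Step 2: $p\le10/3$

Let $\mathbf f$ be normalized and take $p=10/3$. By Lemma 6(i) with $\rho=\sqrt R$, (9) and (15),
$$\int_{\mathcal B_\tau}|f_\tau|^3\Gamma_\tau^{1/2}\lessapprox\int\Gamma_\tau^2\lessapprox s_\tau W_2(\tau).$$
Together with Lemma 5, this gives
$$\int_{\mathcal B_\tau}|f_\tau|^{10/3}\le\Big(\int_{\mathcal B_\tau}|f_\tau|^3\Gamma_\tau^{1/2}\Big)^{2/3}\Big(\int\frac{|f_\tau|^4}{\Gamma_\tau}\Big)^{1/3}\lessapprox s_\tau^{2/3}W_2(\tau).$$
Lemma 6(ii) with $\mu_\theta=0$ and $s_0=\delta$, together with (15), now proves (13) at $p=10/3$. Since $\|f\|_2^2\lesssim W_2$, Hölder's inequality proves (13) for $2\le p\le10/3$.

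At $p=10/3$, the term $R^{1/3}W_p$ is dominated by the terms of $\mathcal A_p$ with $s_\beta=\delta$. Thus every family, at every scale, satisfies
$$\|f\|_{10/3}^{10/3}\lessapprox\mathcal A_{10/3}.\tag{16}$$

### Step 3: $10/3<p<7/2$

Write $p=(10+2\lambda)/3$, so that $0<\lambda<1/4$. Set
$$\tilde\lambda=\frac{2\lambda}{1-2\lambda},\qquad\tilde p=\frac{10+2\tilde\lambda}3,\qquad\tilde q=\frac{\tilde p}2-1,\qquad\nu=\frac\lambda{1-\lambda}.$$
We show that Theorem 4 at $\tilde p$ implies (13) at $p$. This suffices: since $2\lambda<\tilde\lambda<1$, finitely many iterations of $\lambda\mapsto\tilde\lambda$ reach $[1/4,1)$. That interval corresponds to the known range $7/2\le p<4$.

We have $\log_R\Lambda=(1+2\lambda)/(2+\lambda)$. Direct computation gives
$$(1-\nu)\tilde q=\tfrac23,\qquad(1-\nu)\tilde\lambda/2=\nu,\qquad R^{\tilde p-3}\Lambda^{-\tilde q}=\Lambda^{\tilde\lambda/2}.\tag{17}$$

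Let $\mathbf f$ be normalized. Apply Lemma 8 with $\tau=[0,1]^2$, and fix $r\in\mathcal R$. By that lemma and (15), $\int_{Z_r^*}H_r^2\lessapprox(r/\Lambda)W_2$. By (9) and (15), $\|H_r\|_2^2\le\|\Gamma\|_2^2\lessapprox W_2$. So
$$\int_{Z_r^*}H_r^2\lessapprox\min(1,r/\Lambda)\,W_2.\tag{18}$$
By Hölder's inequality,
$$\int_{Z_r}|f|^p\le\Big(\int_{Z_r}\frac{|f|^4}{H_r}\Big)^\lambda\Big(\int_{Z_r}|f|^{10/3}H_r^\nu\Big)^{1-\lambda}.\tag{19}$$
The first integral on the right is $\lessapprox W_2$ by Lemma 5. We show that the second is too.

For each grid cube $Q\subset Z_r^*$ of side $r$, consider the $r$-family $\mathbf f^Q=(\eta_Qf_\sigma)_{\sigma\in\mathcal D_{r^{-1/2}}}$. By (16), Hölder's inequality and (17),
$$\int_Q|f|^{10/3}\lessapprox\mathcal A_{10/3}(\mathbf f^Q)\le\mathcal A_2(\mathbf f^Q)^\nu\,\mathcal A_{\tilde p}(\mathbf f^Q)^{1-\nu}.$$
Since $r\ge\sqrt R$, Plancherel gives
$$\mathcal A_2(\mathbf f^Q)\lessapprox\int|\eta_Q|^2g\lesssim|Q|\inf_QH_r.$$
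Multiply by $\sup_QH_r^\nu$, sum over $Q$ and use Hölder's inequality. We obtain
$$\int_{Z_r}|f|^{10/3}H_r^\nu\lessapprox\Big(\int_{Z_r^*}H_r^2\Big)^\nu X^{1-\nu},\qquad X=\sum_Q\mathcal A_{\tilde p}(\mathbf f^Q).\tag{20}$$

To estimate $X$, use Young's inequality, (S3) and $\sum_Q|\eta_Q|^{\tilde p}\lesssim1$, and then Lemma 7:
$$X\lesssim\sum_{s_\tau\ge r^{-1/2}}s_\tau^{-\tilde q}\int\Gamma_{\tau,\sqrt r}^{\tilde p/2}\lessapprox\mathcal A_{\tilde p}+\sum_{s_\beta\le r^{-1/2}}s_\beta^{-\tilde q}\|f_\beta\|_{\tilde p}^{\tilde p}.$$
The functions $\mathcal E_\tau$ are preserved by rescaling. So Theorem 4 at $\tilde p$, applied after rescaling $\beta$, gives
$$s_\beta^{-\tilde q}\|f_\beta\|_{\tilde p}^{\tilde p}\lessapprox\mathcal A_{\tilde p}(\beta)+s_\beta^{-\tilde q}(s_\beta^2R)^{\tilde p-3}W_{\tilde p}(\beta)=\mathcal A_{\tilde p}(\beta)+s_\beta^{\tilde\lambda}R^{\tilde p-3}W_{\tilde p}(\beta).$$
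By (15) and (17),
$$X\lessapprox\max(1,\Lambda/r)^{\tilde\lambda/2}\,W_2.$$
Insert this and (18) into (20). Since $(1-\nu)\tilde\lambda/2=\nu$, the powers of $\Lambda/r$ cancel, and the right side of (20) is $\lessapprox W_2$. Summing (19) over $r$ proves (13). ∎

## 6. Proofs of Theorems 1 and 2

### Upper bounds

By modulating $F$, assume $B_R$ is centred at $0$. We use families at the scale $R_0$, the power of $4$ in $(R/4,R]$, with $\delta=R_0^{-1/2}$ and $m=2\ell$.

Take a smooth partition of unity $(\psi_\theta)$ on $[0,1]^2$, with $\psi_\theta$ supported in $3\theta$ and $|\partial^a\psi_\theta|\lesssim_a\delta^{-|a|}$. For $G\in L^1([0,1]^2)$ define the family
$$f_\theta[G]=\eta(\cdot/R)\,E(\psi_\theta G).$$
We claim that
$$\Gamma[G](x,t)\lesssim w_{B_R}(x,t)\,\delta^2\int_{\mathbb R^2}|EG(x-x',t)|^2\langle\delta x'\rangle^{-2\ell}dx'.\tag{21}$$

For $y\in\mathbb R^3$ we have $|E(\psi_\theta G)(z+L_\theta^{-1}y)|=|E(\psi_\theta^yG)(z)|$, where
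$$\psi^y_\theta(\xi)=\psi_\theta(\xi)\,e\big(y\cdot(\xi',|\xi'|^2)\big),\qquad\xi'=(\xi-c_\theta)/\delta.$$
Suppose $\sum|a_\theta|^2=1$ and put $\Psi=\sum a_\theta\psi_\theta^y$. Bounded overlap and Plancherel give
$$\int|\check\Psi(x')|^2\langle\delta x'\rangle^{2\ell}dx'\lesssim\delta^2\langle y\rangle^{2\ell}.$$
Now $E(\Psi G)(\cdot,t)=\check\Psi*EG(\cdot,t)$. By Cauchy–Schwarz and $\ell^2$ duality,
$$\sum_\theta|E(\psi_\theta G)(z+L_\theta^{-1}y)|^2\lesssim\langle y\rangle^{2\ell}\delta^2\int|EG(x-x',t)|^2\langle\delta x'\rangle^{-2\ell}dx'.$$
Also $|\eta((z+L_\theta^{-1}y)/R)|^2\lesssim\langle y\rangle^\ell w_{B_R}(z)$, since $\|L_\theta^{-1}\|\lesssim R$. Integrating against $\langle y\rangle^{-2m}dy$ proves (21).

By Jensen's inequality, (21) gives $\int\Gamma[G]^{p/2}\lesssim\|EG\|^p_{L^p(w_{B_R})}$.

Take $\mathbf f=\mathbf f[F]$, so that $|f|\ge|EF|$ on $B_R$. Each $3\theta$ meets $O(1)$ of the sets $S_i$. Therefore
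$$\Gamma_\tau\lesssim\sum_i\Gamma_\tau[F1_{S_i}].\tag{22}$$
Let $n(s)$ be the largest number of sets $S_i$ meeting $3\tau$, over $\tau\in\mathcal D_s$. The sum in (22) has at most $n(s)$ nonzero terms. Hölder's inequality and $\sum_\tau\Gamma_\tau[G]^{p/2}\le\Gamma[G]^{p/2}$ give
$$\sum_{\tau\in\mathcal D_s}\int\Gamma_\tau^{p/2}\lesssim n(s)^q\,\Sigma,\qquad\Sigma=\sum_i\|E_{S_i}F\|^p_{L^p(w_{B_R})}.\tag{23}$$
Taking $s=\delta$ and $s=1$, we get $W_p\lesssim\Sigma$ and $\int\Gamma^{p/2}\lesssim N^q\Sigma$.

If $N\ge R^{2/3}$, then $R^\kappa\le N^q+R^{p-3}$. So Theorem 3 gives (2).

If (H) holds, then $n(s)\lesssim sN$. Since $\int\mathcal E_\tau^{p/2}\le\int g_\tau^{p/2}\lesssim\int\Gamma_\tau^{p/2}$, (23) gives $\mathcal A_p\lessapprox N^q\Sigma$. So Theorem 4 gives (2).

For Theorem 2, take the $S_i$ to be the canonical squares. Then (21), (22) and Jensen's inequality bound $\int\Gamma^{p/2}$ by the square function term. Since $W_p\lesssim\Sigma$, Theorem 3 finishes the proof.

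### Sharpness

Given any partition, choose the centre of one canonical square in each $S_i$. Let $F$ approximate the sum of unit point masses at these points. Then $\Sigma\lesssim NR^3$. The points are $R^{-1/2}$-separated, so almost orthogonality gives $\|EF\|^2_{L^2(B_R)}\gtrsim NR^3$ for large $R$. By Hölder's inequality, the best constant in (2) is $\gtrsim N^{p/2-1}$.

Now let $\sqrt R\le N\le R$. Cut each of the $\sqrt R$ vertical strips into $\lfloor N/\sqrt R\rfloor$ or $\lceil N/\sqrt R\rceil$ rectangles made of canonical squares, with $N$ rectangles in all. This partition satisfies (H). Take $F=1$, so that $\|EF\|_{L^p(B_R)}\gtrsim1$.

Van der Corput's lemma in $\xi_2$ gives $|E_{S_i}1(x,t)|\lesssim R^{-1/2}\langle t\rangle^{-1/2}$. Plancherel gives $\sum_i\int|E_{S_i}1(x,t)|^2dx=1$. Hence
$$\Sigma\lesssim R^{-q}\int\langle t\rangle^{-q}\langle t/R\rangle^{-\ell}dt\lesssim R^{3-p}\log R.$$
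For this partition the best constant is therefore also $\gtrsim R^{p-3}/\log R$. This completes the proof of Theorem 1. ∎
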